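\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\eps{\varepsilon}
\newcommand\cI{\mathcal I}
\newcommand\cD{\mathcal D}
\newcommand\one{\mathbf 1}

\begin{document}
\title{The discrepancy of interval splitting with choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Points are placed in $[0,1]$ one at a time. At each step $k$ uniform candidates
are drawn, and we keep one that lies in the longest (max-$k$) or the shortest
(min-$k$) of the gaps that they hit. Both processes are known to equidistribute.
We determine the rate, for every $k\ge2$. For max-$k$, the counting error after
$n$ steps, divided by $\sqrt n$, converges to a non-zero multiple of the Brownian
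bridge. For min-$k$, the discrepancy is almost surely $n^{\gamma_k+o(1)}$ for an
explicit $\gamma_k\in(1/2,1)$; for instance $\gamma_2=2\sqrt6-4$. We also find
the size of the longest gap in both processes.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns two ways of using choice to build a sequence of random points
in $[0,1]$. Fix $k\ge2$. The points placed so far cut $[0,1]$ into intervals. We
draw $k$ independent uniform candidates, look at the intervals containing them,
and select one of these intervals: the longest in the \emph{max-$k$ process}, and
the shortest in the \emph{min-$k$ process}. The first candidate lying in the
selected interval becomes the next point, and the others are discarded.

\smallskip

The ancestor of these processes is Kakutani's procedure~\cite{K}, in which the
longest of all the intervals is always split. Its points are equidistributed (see
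van Zwet~\cite{vZ}), and Pyke and van Zwet~\cite{PvZ} proved that their empirical
process converges to a multiple of the Brownian bridge. In Kakutani's procedure,
different intervals evolve independently after a change of time. With $k$ choices
this is lost, since the chance that an interval is split depends on the total
length of the intervals shorter than it.

The versions with choice were introduced by Maillard and Paquette~\cite{MP1}, as
analogues of the balanced allocations of Azar, Broder, Karlin and
Upfal~\cite{ABKU}. They proved that the empirical distribution of the rescaled
lengths converges, and estimated the tails of the limit. Equidistribution of the
points was proved by Junge~\cite{J} for max-2, and by Maillard and
Paquette~\cite{MP2} for a wide class of rules. These are limit theorems without a
rate, and they leave open both the size of the discrepancy and the length of the
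longest interval. To our knowledge, no bound on the discrepancy beyond $o(n)$ has
been published for any of the max-$k$ or min-$k$ processes.

Choice can have a dramatic effect on discrepancy. Answering a question of
Benjamini, Dwivedi, Feldheim, Gurel-Gurevich and Ramdas~\cite{DFGR} showed that
two choices suffice to make it polylogarithmic, using a rule that inspects the
points on all scales. It is natural to ask what the local rules above achieve.

\smallskip

We answer this question for every $k$, and the answers for the two rules are very
different. Here is the reason. Under the max rule, long intervals are split at a
higher rate per unit length than short ones. An early imbalance is therefore not
amplified, and the error after $n$ steps is a sum of $n$ bounded contributions.
Under the min rule, an interval much longer than $1/n$ is split at step $n$ with
probability about $c/n$, whatever its length, where $c=2+1/(k-1)$. For a fixed
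site, the logarithm of $n$ times the length of the interval containing it then
performs a random walk, in the time $\log n$, with a negative drift. The site
remembers its past for as long as the walk stays high, and the probability of this
decays only as a small power of $n$.

To state the results, start from the single interval $[0,1]$, and let $K_n(a)$ be
the number of the first $n$ points that lie in $[0,a]$. Let
$$
D_n=\sup_{0\le a\le1}|K_n(a)-an|
$$
be the \emph{discrepancy}, and let $L_n$ be the length of the longest interval
after $n$ steps.

\begin{theorem}\label{thm:max}
For the max-$k$ process, there is a constant $\sigma_k>0$ such that
$n^{-1/2}(K_n(a)-an)_{0\le a\le1}$ converges in distribution to $\sigma_k$ times
a standard Brownian bridge. In particular, $D_n/(\sigma_k\sqrt n)$ converges in
distribution to the maximum of the absolute value of the bridge.
\end{theorem}

The convergence is in the Skorokhod space $D[0,1]$, and $\sigma_k$ is given by
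\eqref{eq:sigma} below. So no number of choices improves on the order $\sqrt n$
achieved by independent points.

\begin{theorem}\label{thm:min}
For the min-$k$ process, almost surely,
$$
\lim_{n\to\infty}\frac{\log D_n}{\log n}=\gamma_k
:=1-\frac12\left(\sqrt{\frac{4k-2}{k-1}}-2\right)^2 .
$$
\end{theorem}

Thus $\gamma_2=2\sqrt6-4=0.898\ldots$ and $\gamma_3=2\sqrt5-7/2=0.972\ldots$.
Our estimates also give the following.

\begin{theorem}\label{thm:long}
For the max-$k$ process, the sequence $knL_n-\log n$ is tight. For the min-$k$
process, the sequences $n^{1/k}L_n$ and $(n^{1/k}L_n)^{-1}$ are tight.
\end{theorem}

In the min-$k$ process, the longest interval forces a discrepancy of order
$n^{1-1/k}$. Since $\gamma_k>1-1/k$, it is not the main source of error.

\smallskip

Our method comes from the work of Brightwell and Luczak~\cite{BL} on degrees in
the preferential attachment tree. They fix a terminal time and multiply the noise
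at each earlier step by the propagator of the mean dynamics. This gives a
martingale whose last value is the error of interest, and whose increments are
\emph{differences} of entries of the propagator. The main work is to bound those
differences. We do the same, with the propagator of an independent fragmentation
process; a tagged fragment of that process is the object studied in~\cite{MP2}.
The observation that makes this effective here is that the relevant difference
satisfies a closed equation which preserves positivity. Its growth can then be
determined by comparison arguments. A change of behaviour as a growth exponent
passes $1/2$ is familiar from independent fragmentations; see Janson and
Neininger~\cite{JN}.

Section~\ref{sec:method} sets up the martingale. In Section~\ref{sec:lengths} we
estimate the distribution of the lengths, and prove Theorem~\ref{thm:long}.
Sections~\ref{sec:max} and~\ref{sec:min} contain the main arguments for
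Theorems~\ref{thm:max} and~\ref{thm:min}. The deterministic estimates that they
need are postponed to Sections~\ref{sec:r} and~\ref{sec:F}. We close with some
remarks on other rules.

\section{Our method: martingales with a terminal time}\label{sec:method}

We write $X\lesssim Y$ if $X\le CY$, where the constant $C$ depends only on $k$
and on parameters that have been fixed. We write $X_s\prec Y_s$ if, for each
$\eps>0$, almost surely $X_s=O(s^\eps Y_s)$ as $s\to\infty$, uniformly in any
other variables present.

We shall use the continuous-time form of Freedman's inequality
\cite[Lemma~2.1]{vdG}. It takes the place of the discrete-time exponential
supermartingale bound in~\cite{BL}.

\begin{lemma}\label{lem:freedman}
Let $M$ be a martingale with $M_0=0$, jumps of absolute value at most $J$, and
predictable quadratic variation $\langle M\rangle$. For $R,\omega>0$,
$$
\P\Big(\sup_{s\le\tau}|M_s|\ge4\max(\sqrt{\omega R},\omega J)
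\text{ and }\langle M\rangle_\tau\le R\Big)\le2e^{-\omega}.
$$
\end{lemma}

Bounds of type $\prec$ will arise in two ways, both through the Borel--Cantelli
lemma. First, suppose that for each integer $\tau$ we have polynomially many
martingales, with jumps at most $J_\tau$ and $\langle M\rangle_\tau\prec R_\tau$,
where $J_\tau$ and $R_\tau$ are deterministic. Taking $\omega=C\log\tau$ shows that
$\sup_{s\le\tau}|M_s|\prec\sqrt{R_\tau}+J_\tau$ for all of them. Second, if
$X_s\ge0$ is monotone in $s$ and $\E X_s\lesssim s^a$, then $X_s\prec s^a$, by
Markov's inequality along the powers of~2.

\smallskip

From now on, the steps occur at the times of a Poisson process of rate~1. Let
$\cI_s$ be the set of intervals at time $s$, let $\ell_I$ be the length of $I$,
and let $\ell^*_s$ be the greatest length. Let $N_s(a)$ be the number of points in
$[0,a]$ at time $s$, and set $N_s=N_s(1)$ and $X_s(a)=N_s(a)-aN_s$. Define
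$$
G_s(x)=\sum_{I\in\cI_s:\ \ell_I\le x}\ell_I .
$$
Put $\Psi(u)=u^k$ for max-$k$ and $\Psi(u)=1-(1-u)^k$ for min-$k$, and let
$\psi=\Psi'$. The lengths are almost surely distinct, and $I$ is split, at a
uniform point, at rate $\lambda_I=\Psi(G_s(\ell_I))-\Psi(G_s(\ell_I-))$. Note that
\begin{equation}\label{eq:rates}
\sum_I\lambda_I=1,\qquad \lambda_I\le k\ell_I,\qquad
|\lambda_I-\ell_I\psi(G_s(\ell_I))|\le k^2\ell_I^2 .
\end{equation}

Maillard and Paquette \cite[Theorem~1.1]{MP1} show that, for each of these
functions $\Psi$, there is a continuously differentiable distribution function $F$
on $[0,\infty)$, with $F(0)=0$, such that
\begin{equation}\label{eq:F}
F'(y)=y\int_y^\infty z^{-1}\,d\Psi(F(z)).
\end{equation}
It is the limit of $G_s(y/s)$, but we need only its existence. Set
$b(y)=\psi(F(y))$. From \eqref{eq:F} we get $F'\le1$ and $(F'/y)'=-bF'/y$. Hence,
for some $C_0>0$,
\begin{equation}\label{eq:F2}
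F'(y)=C_0\,y\exp\Big(-\int_0^yb(z)\,dz\Big).
\end{equation}
For min-$k$ we shall use the constants
$$
\alpha=\frac1{k-1},\qquad c=2+\alpha,\qquad p=\sqrt{2c}-2,\qquad
\gamma=\gamma_k=1-\frac{p^2}2 .
$$
They satisfy $0<p<1/2$, $c=(p+2)^2/2$ and $\alpha=2p+p^2/2$. The next lemma is
proved in Section~\ref{sec:F}. The tail behaviour that it describes was found
in~\cite{MP1}.

\begin{lemma}\label{lem:F}
{\rm(a)} For max-$k$, $b$ is increasing, $yb'(y)\lesssim b(y)$, and
$1-F(y)\lesssim e^{-y}$.

{\rm(b)} For min-$k$, the function $B(y)=yb(y)$ increases from $0$ to $c$, and
$v(y)=-yb'(y)/b(y)$ satisfies $0<v(y)<B(y)/c$.

In both cases $|b'(y)|\lesssim y^{-2}$.
\end{lemma}

We expect an interval of length $\ell$ to be split at a rate close to
$\ell b(s\ell)$. Define
$$
\cD\phi(\ell)=\frac2\ell\int_0^\ell\phi(z)\,dz-\phi(\ell),
$$
which is the mean change in $\sum_I\phi(\ell_I)$ when an interval of length $\ell$
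is split. Fix a terminal time $\tau$ and a bounded measurable function $f$. Let
$m(s,\ell)$, for $0\le s\le\tau$, solve
\begin{equation}\label{eq:m}
-\partial_sm(s,\ell)=\ell b(s\ell)\,r(s,\ell),\qquad r(s,\cdot)=\cD m(s,\cdot),
\qquad m(\tau,\cdot)=f .
\end{equation}
On each bounded range $(0,\ell_0]$ this is a linear differential equation with
bounded coefficients, so it has a unique bounded solution. For $f=1$, the value
$m(s,\ell)$ is the expected number of pieces at time $\tau$ of an interval that
has length $\ell$ at time $s$, if all intervals are split independently at the
rates $\ell b(s\ell)$. This is large, but only the difference $r$ will matter. Put
$\hat r(s,\ell)=\sup_{z\le\ell}|r(s,z)|$.

Given a measurable $\zeta:[0,1]\to[-1,1]$, let $\zeta_I$ be its average over $I$,
and call $I$ \emph{mixed} if $\zeta$ is not almost everywhere constant on $I$. Set
$$
Z_s=\sum_{I\in\cI_s}\zeta_I\,m(s,\ell_I),\qquad\text{so that}\qquad
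Z_\tau=\sum_{I\in\cI_\tau}\zeta_If(\ell_I).
$$

\begin{lemma}\label{lem:mart}
{\rm(a)} For $z\le\ell$, we have
$|m(s,z)-(z/\ell)m(s,\ell)|\le4\hat r(s,\ell)$.

{\rm(b)} If $I$ is split into $I'$ and $I''$ at time $s$, then $Z$ changes by at
most $4(|\zeta_{I'}|+|\zeta_{I''}|)\,\hat r(s,\ell_I)\le8\hat r(s,\ell_I)$.

{\rm(c)} The process $Z_s-\int_0^s\sum_{I\in\cI_u}E_I(u)\,du$ is a martingale,
where
$$
E_I(s)=\zeta_I\big(\lambda_I-\ell_Ib(s\ell_I)\big)\,r(s,\ell_I)
$$
if $I$ is not mixed. If $I$ is mixed, $E_I(s)$ differs from this expression by at
most $9\lambda_I\hat r(s,\ell_I)$.
\end{lemma}

\begin{proof}
We suppress $s$, and let $P(z)=\int_0^zm$. Then $m=2P/z-r$, so
$(P/z^2)'=-r/z^2$ almost everywhere. Therefore
$$
m(z)-\frac z\ell m(\ell)=-r(z)+\frac z\ell r(\ell)+2z\int_z^\ell\frac{r(u)}{u^2}\,du,
$$
which gives (a). We have
$\zeta_{I'}\ell_{I'}+\zeta_{I''}\ell_{I''}=\zeta_I\ell_I$, so the change in $Z$ is
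unaffected if we subtract the linear function $zm(\ell_I)/\ell_I$ from $m(z)$. Now
(b) follows from~(a). For (c), between splits $I$ contributes
$-\zeta_I\ell_Ib(s\ell_I)r(s,\ell_I)$ to the derivative of $Z$. It is split at
rate $\lambda_I$, and the mean of the resulting jump is $\zeta_Ir(s,\ell_I)$ if
$I$ is not mixed. If $I$ is mixed, we use~(b).
\end{proof}

We shall mostly take $\zeta=\zeta^a:=\one_{[0,a]}-a$. For this choice at most one
interval is mixed, and, when $f=1$,
\begin{equation}\label{eq:ZX}
|Z_\tau-X_\tau(a)|\le1 .
\end{equation}

\section{Evolution of the interval lengths}\label{sec:lengths}

To apply Lemma~\ref{lem:mart}, we must compare $\lambda_I$ with
$\ell_Ib(s\ell_I)$. We begin with the sums
$S_\theta(s)=\sum_{I\in\cI_s}\ell_I^{1+\theta}$, which are non-increasing in $s$.

\begin{lemma}\label{lem:moments}
We have $\E S_\theta(s)\lesssim s^{-\theta}$ for each $\theta>0$ in the max-$k$
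process, and for each $\theta\in(0,\alpha)$ in the min-$k$ process. In the min-$k$
process, we also have $\E S_2(s)\lesssim s^{-3/k}$.
\end{lemma}

\begin{proof}
Write $S=S_\theta$ and $T=1-G_s$. The drift of $S$ is $-\theta W/(2+\theta)$, where
$$
W=\sum_I\lambda_I\ell_I^{1+\theta}
=(1+\theta)\int_0^\infty x^\theta\big(1-\Psi(G_s(x))\big)\,dx,
\qquad S=\theta\int_0^\infty x^{\theta-1}T(x)\,dx .
$$
If $S^{1+\mu}\lesssim W$ for some $\mu>0$, then Jensen's inequality gives
$(\E S)^{1+\mu}\lesssim-(\E S)'$, and so $\E S\lesssim s^{-1/\mu}$.

For max-$k$ we have $1-\Psi(G_s)\ge T$, and hence
$W\ge\sum_I\ell_I^{2+\theta}\ge S^{1+1/\theta}$.

For min-$k$ we have $1-\Psi(G_s)=T^k$, and H\"older's inequality gives
$$
\int_z^{z'}x^{\theta-1}T(x)\,dx\le
W^{1/k}\Big(\int_z^{z'}x^{\theta-1-\alpha}\,dx\Big)^{1-1/k}.
$$
If $\theta<\alpha$, take $z^\theta=S/2$ and $z'=\infty$. The left side is at least
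$S/(2\theta)$, and we obtain $S^{1+1/\theta}\lesssim W$. If $\theta=2$, take $z=0$
and $z'=\ell^*_s\le S^{1/3}$. This gives $S^{1+k/3}\lesssim W$.
\end{proof}

Since $(\ell_s^*)^{1+\theta}\le S_\theta(s)$, it follows that
\begin{equation}\label{eq:lstar}
\ell_s^*\prec1/s\qquad\text{in the max-$k$ process.}
\end{equation}

Now set
$$
\delta_s(x)=G_s(x)-F(sx),\qquad \|\delta_s\|=\sup_x|\delta_s(x)|,\qquad
\Delta_s=\int_0^\infty\frac{|\delta_s(x)|}{x^2}\,dx .
$$
Splitting an interval of length $\ell>x$ increases $G_s(x)$ by an amount in
$[0,2x]$, with mean $x^2/\ell$. Other splits leave it unchanged. So the drift of
$G_s(x)$ is
\begin{equation}\label{eq:Gdrift}
x^2\int_{(x,\infty)}z^{-1}\,d\Psi(G_s(z))
=-x\Psi(G_s(x))+x^2\int_x^\infty\frac{\Psi(G_s(z))}{z^2}\,dz .
\end{equation}
By \eqref{eq:F}, $\partial_sF(sx)$ is the same expression with $F(s\,\cdot)$ in
place of $G_s$. Subtracting, we find that
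\begin{equation}\label{eq:delta}
d\delta_s(x)=\big(-xg_s(x)\delta_s(x)+h_s(x)\big)\,ds+dM_s(x),
\end{equation}
where $M(x)$ is the martingale part of $G(x)$, and
$$
g_s(x)=\int_0^1\psi\big(F(sx)+w\delta_s(x)\big)\,dw\in[0,k],\qquad
h_s(x)=x^2\int_x^\infty\frac{g_s(z)\delta_s(z)}{z^2}\,dz .
$$
Maillard and Paquette~\cite{MP1} discovered that the equation without noise is
contractive for the weight $x^{-2}$. The next lemma is a quantitative version.

\begin{lemma}\label{lem:L1}
For $s\ge1$, we have $\E\Delta_s\lesssim s^{1/2}$ in the max-$k$ process, and
$\E\Delta_s\lesssim s^{1-\theta/2}$ for each $\theta\in(0,\alpha)$ in the min-$k$
process.
\end{lemma}

\begin{proof}
Fix $t\ge1$. For $s\in[t,2t]$, let $\widetilde M_s=M_s-M_t$ and
$\rho_s=\delta_s-\widetilde M_s$. By \eqref{eq:delta},
$$
\partial_s|\rho_s(x)|\le-xg_s(x)|\rho_s(x)|+kx|\widetilde M_s(x)|
+x^2\int_x^\infty\frac{g_s(z)|\rho_s(z)|+k|\widetilde M_s(z)|}{z^2}\,dz .
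$$
Integrate against $x^{-2}dx$. The two terms containing $\rho_s$ cancel. They are
finite because $\rho_s(x)=O(x^2)$ near~$0$, while $\rho_s(x)=1-F(sx)$ decays at
least polynomially for $x\ge1$. Thus
\begin{equation}\label{eq:block}
\Delta_s\le\Delta_t+\int_0^1\frac{|\widetilde M_s(x)|}{x^2}\,dx
+2k\int_t^s\int_0^1\frac{|\widetilde M_u(x)|}{x}\,dx\,du .
\end{equation}
The jumps of $G(x)$ lie in $[0,2x]$, so
$\E\widetilde M_s(x)^2\le2x\E(G_{2t}(x)-G_t(x))$. The drift \eqref{eq:Gdrift} is at
most $kx^2(N_s+1)$, and also $G_{2t}(x)-G_t(x)\le1-G_t(x)\le S_\theta(t)x^{-\theta}$.
By Lemma~\ref{lem:moments},
$$
\E|\widetilde M_s(x)|\lesssim x^{1/2}\min\big(tx,(tx)^{-\theta/2}\big).
$$
For max-$k$ we take $\theta=2$, and the last two terms of \eqref{eq:block} have
expectation $O(t^{1/2})$. For min-$k$ we have $\theta<1$, and they have expectation
$O(t^{1-\theta/2})$. Now sum over dyadic $t$, starting from the bound
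$\Delta_s\lesssim N_s+1$, which holds for $s\le1$.
\end{proof}

\begin{lemma}\label{lem:rates}
For $s>0$,
$$
\sum_{I\in\cI_s}|\lambda_I-\ell_Ib(s\ell_I)|\lesssim\min(\|\delta_s\|,\Delta_s/s).
$$
\end{lemma}

\begin{proof}
Let $\ell(u)=\inf\{x:G_s(x)\ge u\}$. As $\psi(u)=b(F^{-1}(u))$, the sum is at most
$\int_0^1|b(F^{-1}(u))-b(s\ell(u))|\,du$. Apart from endpoints, $y$ lies between
$F^{-1}(u)$ and $s\ell(u)$ exactly when $u$ lies between $F(y)$ and $G_s(y/s)$. By
Fubini's theorem, the sum is therefore at most
$\int_0^\infty|\delta_s(y/s)|\,|b'(y)|\,dy$. Finally, $\int|b'|\le k$ and
$|b'(y)|\lesssim y^{-2}$.
\end{proof}

For the max-$k$ process we need a finer estimate.

\begin{lemma}\label{lem:sup}
In the max-$k$ process, $\|\delta_s\|\prec s^{-1/2}$, and
$|\delta_s(x')-\delta_s(x)|\prec s^{-2/3}$ whenever $|x'-x|\le s^{-4/3}$.
\end{lemma}

\begin{proof}
Let $t$ be a power of~2, let $s\in[t/2,t]$, and fix a small $\eps>0$. By
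\eqref{eq:lstar} and Lemma~\ref{lem:F}(a), almost surely $\delta_s(x)$ is eventually
smaller than any power of $1/t$ for $x\ge t^{-1+\eps}/2$. So we may assume that
$x,x'\le t^{-1+\eps}$. As $G_s$ is monotone and $F'\le1$, we may also assume that
$x$ and $x'$ are multiples of $t^{-3}$.

We use the following elementary fact. If $dY_u=(-\kappa_uY_u+h_u)\,du+dM_u$, with
$\kappa_u\ge0$ and $Y_0=M_0=0$, then
\begin{equation}\label{eq:damp}
|Y_s|\le\int_0^s|h_u|\,du+2\sup_{u\le s}|M_u| .
\end{equation}
This follows by solving the linear differential equation for $Y-M$.

First take $Y_u=\delta_u(x)$. Here $|h_u(x)|\le kx^2\Delta_u$, and
$\int_0^t\Delta_u\,du\prec t^{3/2}$ by Lemma~\ref{lem:L1}. The martingale $M(x)$
has jumps at most $2x$, and $\langle M(x)\rangle_t\le4x^2t$. So \eqref{eq:damp} gives
$|\delta_s(x)|\prec t^{-1/2+2\eps}$, which proves the first claim.

Next take $Y_u=\delta_u(x')-\delta_u(x)$, where $0<d=x'-x\lesssim t^{-4/3}$. We have
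$$
|h_u(x')-h_u(x)|\le3kd\|\delta_u\|,\qquad
|g_u(x')-g_u(x)|\lesssim ud+\|\delta_u\| .
$$
Hence the drift of $Y$ is $-xg_u(x)Y_u$, plus a term of absolute value
$\lesssim\big(d+x'(ud+\|\delta_u\|)\big)\|\delta_u\|$. By the first claim, the
integral of this term over $[0,t]$ is $\prec t^{-5/6+\eps}$. The martingale
$M(x')-M(x)$ has jumps of size at most $2x'$. It jumps only when an interval with
length in $(x,x']$ is created or split. By \eqref{eq:rates}, this happens at rate
at most
$$
2kd(N_u+1)+k(ud+2\|\delta_u\|),
$$
and the integral of this rate over $[0,t]$ is $\prec t^{2/3}$. So the martingale is
$\prec x't^{1/3}\le t^{-2/3+\eps}$, and \eqref{eq:damp} gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Since $\ell^*_s$ is monotone and $|N_s-s|\prec\sqrt s$, we may prove each bound
either for $L_n$ or for $\ell^*_\tau$.

Consider max-$k$. The first $n$ points are among $kn$ independent uniform points.
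The longest spacing of these has length $(\log n+O(1))/(kn)$ in
probability~\cite{D}, and this gives the lower bound. For the upper bound, fix $w$
and put $x=(\log\tau+w)/(k\tau)$ and $\Phi_s=\sum_I(\ell_I-x)_+$. An interval of
length $\ell>x$ is split at rate at least $\ell\psi(G_s(x))$, and the split changes
$\Phi$ by $-x(\ell-x)/\ell$ on average. So
$$
\Phi_s\exp\Big(x\int_0^s\psi(G_u(x))\,du\Big)
$$
is a supermartingale, which starts at a value at most~1. Also
$$
x\int_0^\tau\big(k-\psi(G_u(x))\big)\,du
\lesssim\int_0^\infty(1-F(y))\,dy+x\int_0^\tau\|\delta_u\|\,du ,
$$
and the last term tends to~0 almost surely, by Lemma~\ref{lem:sup}. Markov's
inequality now gives
$$
\P(\ell^*_\tau>x+1/\tau)\le\P(\Phi_\tau>1/\tau)\le C\tau e^{-kx\tau}+o(1)
=Ce^{-w}+o(1),
$$
with $C$ independent of $w$.

Consider min-$k$. Lemma~\ref{lem:moments} gives $\E(\ell^*_s)^3\lesssim s^{-3/k}$.
The longest interval is split at rate $(\ell_s^*)^k$, and then $\ell^*$ is at worst
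halved. So $\E(\ell_s^*)^{-k}\le1+2^ks$, which completes the proof.
\end{proof}

\section{Fluctuations in the max-$k$ process}\label{sec:max}

In this section we prove Theorem~\ref{thm:max}. The estimate for the propagator
that we need is as follows; it is proved in Section~\ref{sec:r}.

\begin{lemma}\label{lem:rmax}
For max-$k$, we have $|r|\le3\sup|f|$. If $f=1$, then $0<r\le1$ and
$|\ell\,\partial_\ell r(s,\ell)|\lesssim1$, uniformly in $\tau$.
\end{lemma}

With Lemmas~\ref{lem:L1} and~\ref{lem:rates}, this shows that the drift in
Lemma~\ref{lem:mart} contributes at most about $\sqrt\tau$. That is as large as
the martingale, so we apply Lemma~\ref{lem:mart} twice. The first application
controls
$$
H^a_s(x)=\sum_{I\in\cI_s:\ \ell_I\le x}\zeta^a_I\,\ell_I ,
$$
and this will provide cancellation in the drift in the second.

\begin{lemma}\label{lem:H}
We have $\sup_{a,x}|H_s^a(x)|\prec s^{-1/2}$.
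\end{lemma}

\begin{proof}
If $x\ge\ell_s^*$, then $H_s^a(x)=\int\zeta^a=0$. So, by \eqref{eq:lstar}, we may
assume that $x\le s^{-1+\eps}$. The function $H_s^a(x)$ is 1-Lipschitz in $a$. Its
variation in $x$ is at most that of $G_s$, and one split changes it by at most
$2\ell_s^*$. In view of Lemma~\ref{lem:sup}, it suffices to consider integer times
$s=\tau$, with $a$ and $x$ multiples of $\tau^{-2}$.

Apply Lemma~\ref{lem:mart} with $\zeta=\zeta^a$ and $f(\ell)=\ell\one_{\ell\le x}$.
Then $Z_0=0$, $Z_\tau=H_\tau^a(x)$, and $|r|\le3x$. The martingale has jumps at most
$24x$, occurring at rate at most~1, so it is $\prec x\sqrt\tau$. By
\eqref{eq:rates} and Lemma~\ref{lem:rates}, the integral of the drift is
$$
\lesssim x\Big(1+\int_1^\tau(\Delta_s/s+\ell_s^*)\,ds\Big)\prec x\sqrt\tau .
$$
As $\eps$ is arbitrary, the result follows.
\end{proof}

Now take $f=1$, and let $M^a$ be the martingale of Lemma~\ref{lem:mart} for
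$\zeta=\zeta^a$. It depends on $\tau$, starts at~0, and has jumps of size at most~8.

\begin{lemma}\label{lem:approx}
We have $\sup_a|X_\tau(a)-M^a_\tau|\prec\tau^{1/3}$.
\end{lemma}

\begin{proof}
By \eqref{eq:ZX}, it is enough to show that $|\sum_IE_I(s)|\prec s^{-2/3}$,
uniformly in $a$ and in $\tau\ge s$. By \eqref{eq:rates} and
Lemma~\ref{lem:mart}(c),
$$
\sum_IE_I(s)=\int e(x)\,dH_s^a(x)+O(\ell_s^*),\qquad
e(x)=\big(\psi(G_s(x))-\psi(F(sx))\big)\,r(s,x).
$$
Cover $(0,\ell_s^*]$ by the cells $(js^{-4/3},(j+1)s^{-4/3}]$, $j\ge0$. The number
of cells is $\prec s^{1/3}$. By Lemma~\ref{lem:sup}, each has $G_s$-measure
$\prec s^{-1/3}$, and $|e|\prec s^{-1/2}$.

The first factor of $e$ is $\delta_s(x)\int_0^1\psi'(F(sx)+w\delta_s(x))\,dw$. By
Lemma~\ref{lem:sup}, its oscillation on a cell is $\prec s^{-2/3}$. By
Lemma~\ref{lem:rmax}, the oscillation of $r(s,\cdot)$ on cell $j$ is
$\lesssim1/(j+1)$. Since $|dH_s^a|\le dG_s$, replacing $e$ on each cell by its value
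at the right endpoint changes the integral by
$$
\prec s^{-2/3}+s^{-1/2}s^{-1/3}\sum_j\frac1{j+1}\prec s^{-2/3}.
$$
After this replacement, Lemma~\ref{lem:H} shows that the integral is
$\prec s^{1/3}s^{-1/2}s^{-1/2}=s^{-2/3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
We first find the finite-dimensional limits of $X_\tau/\sqrt\tau$. Let $m_1$ be the
solution of \eqref{eq:m} with $f=1$ and $\tau=1$. By scaling,
$m(s,\ell)=m_1(s/\tau,\tau\ell)$. Define
$$
Q(t,\ell)=\int_0^1\big(m_1(t,u\ell)+m_1(t,(1-u)\ell)-m_1(t,\ell)\big)^2\,du .
$$
This function is continuous. By Lemmas~\ref{lem:mart} and~\ref{lem:rmax} it is
bounded, and it is positive, being at least the square of $\cD m_1(t,\cdot)(\ell)$.

Let $a\le a'$. The density of the predictable covariation of $M^a$ and $M^{a'}$ at
time $s$ is
$$
\sum_I\lambda_I\,\zeta_I^a\zeta_I^{a'}\,Q(s/\tau,\tau\ell_I)+O(\ell_s^*).
$$
By Lemma~\ref{lem:rates}, we may replace $\lambda_I$ by $\ell_Ib(s\ell_I)$ at a cost
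of $O(\|\delta_s\|)$. We also have
$$
\zeta^a\zeta^{a'}=(1-a')\zeta^a-a\zeta^{a'}+a(1-a').
$$
Take $s=t\tau$, with $t\in(0,1]$ fixed. By Lemmas~\ref{lem:sup} and~\ref{lem:H},
$G_s(y/s)\to F(y)$ and $H^a_s(y/s)\to0$ uniformly in $y$, while $|dH_s^a|\le dG_s$.
So the density converges almost surely to
$a(1-a')\int Q(t,y/t)b(y)\,dF(y)$. By bounded convergence, the covariation
$\tau^{-1}\langle M^a,M^{a'}\rangle_{t\tau}$ has a deterministic limit for each
$t$. For $t=1$ this limit is $\sigma_k^2\,a(1-a')$, where
\begin{equation}\label{eq:sigma}
\sigma_k^2=\int_0^1\int_0^\infty Q(t,y/t)\,b(y)\,dF(y)\,dt>0 .
\end{equation}
For martingales with uniformly bounded jumps, this convergence implies a Gaussian
limit with the same covariance \cite[Theorem~7.1.4]{EK}. Together with
Lemma~\ref{lem:approx}, this gives the required finite-dimensional limits.

Next we prove tightness. Let $(a,a']$ be a dyadic interval of length
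$d=2^{-j}\ge\tau^{-3/4}$. Then $M^{a'}-M^a$ is the martingale for
$\zeta=\one_{(a,a']}-d$. A split of an interval disjoint from $(a,a')$ changes it by
at most $8d$. The other intervals are split at total rate at most
$k(d+2\ell_s^*)$. The event $\int_0^\tau\ell_s^*\,ds\le\tau^{1/4}$ has probability
$1-o(1)$, and on this event $\langle M^{a'}-M^a\rangle_\tau\lesssim d\tau$. Apply
Lemma~\ref{lem:freedman} with $\omega=2j$. Outside an event of probability
$\sum_{j\ge j_0}2^{j+1}e^{-2j}+o(1)$, all these increments with $j\ge j_0$ satisfy
$$
|M_\tau^{a'}-M_\tau^a|\lesssim\sqrt{j2^{-j}\tau}+j .
$$
Sum over $j$ and use Lemma~\ref{lem:approx}. On the finest dyadic grid, the
oscillation of $X_\tau/\sqrt\tau$ over distances at most $2^{-j_0}$ is then
$\lesssim\sqrt{j_02^{-j_0}}+o(1)$. As $N_\tau(a)$ is monotone in $a$, this extends
to all $a$, with an extra error $O(N_\tau\tau^{-5/4})$. So $X_\tau/\sqrt\tau$
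converges to $\sigma_k$ times a Brownian bridge.

It remains to return to a fixed number of points. Almost surely, for large $n$, the
$n$th point arrives in the window $|s-n|\le n^{3/5}$. The drift of $X_s(a)$ is
$\sum_I\lambda_I\zeta_I^a$. By Lemma~\ref{lem:rates}, this equals
$\int b(sx)\,dH_s^a(x)+O(\|\delta_s\|)$. Since $b$ is monotone and bounded,
Lemmas~\ref{lem:sup} and~\ref{lem:H} show that the drift is $\prec s^{-1/2}$ in
absolute value. Over the window, the martingale part of $X(a)$ varies by
$\prec n^{3/10}$, for all $a$ that are multiples of $1/n$. Monotonicity in $a$
deals with the other values. Hence
$\sup_a|K_n(a)-an-X_n(a)|\prec n^{3/10}$, and the theorem follows.
\end{proof}

\section{Discrepancy of the min-$k$ process}\label{sec:min}

We now prove Theorem~\ref{thm:min}, taking $f=1$ throughout. This time $r$ grows
polynomially in $\tau/s$, and the following lemma, proved in Section~\ref{sec:r},
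identifies the exponent.

\begin{lemma}\label{lem:rmin}
Consider min-$k$, and fix $0<\gamma^-<\gamma<\gamma^+$. There is a $y_0>0$ such
that, for $1\le s\le\tau$ and $\ell\le1$:

{\rm(a)} $0<r(s,\ell)\lesssim(\tau/s)^{\gamma^+}(1+s\ell)^{1+p}$;

{\rm(b)} $(\tau/s)^{\gamma^-}\lesssim r(s,\ell)$ whenever $s\ell\ge y_0$.
\end{lemma}

The next lemma bounds both the noise and the drift. We shall use it for the upper
bound and for the lower bound.

\begin{lemma}\label{lem:Zmin}
Fix $\gamma^+>\gamma$. There is an almost surely finite random variable $\Xi$ with
the following property. Let $1\le s_0\le\tau$, let $\zeta$ be determined by the
process up to time $s_0$, and suppose that at most one interval is mixed at any
time from $s_0$ onwards. Then
$$
|Z_\tau-Z_{s_0}-M_\tau|\le\Xi\,\tau^{\gamma^+},
$$
where $M$ is a martingale with $M_{s_0}=0$, jumps $\lesssim\tau^{\gamma^+}$, and
$\langle M\rangle_\tau\lesssim\tau^{2\gamma^+}$.
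\end{lemma}

\begin{proof}
Fix $\theta\in(2p,\alpha)$. Call $I$ \emph{short} at time $s$ if
$s\ell_I\le s^{p/2}$, and \emph{long} otherwise. Let $M$ be the compensated sum of
the jumps of $Z$ caused by splitting short intervals. Then
$Z_\tau-Z_{s_0}-M_\tau$ is the sum of three terms. These are the integral of $E_I$
over short intervals, the integral of $-\zeta_I\ell_Ib(s\ell_I)r(s,\ell_I)$ over
long intervals, and the sum of the jumps caused by splitting long intervals.

For a short interval, Lemma~\ref{lem:rmin}(a) gives
$$
\hat r(s,\ell_I)\lesssim\tau^{\gamma^+}s^{-\nu},\qquad
\nu=\gamma-\frac{p(1+p)}2=1-\frac p2-p^2>\frac12 .
$$
The bounds on $M$ follow from Lemma~\ref{lem:mart}(b), as the total rate of jumps is
at most~1. A short mixed interval has $\lambda_I\le ks^{p/2-1}$. So, by
Lemmas~\ref{lem:mart}(c) and~\ref{lem:rates}, the first term is
$\lesssim\tau^{\gamma^+}\Xi_1$, where
$$
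\Xi_1=\int_1^\infty s^{-\nu}\big(\Delta_s/s+s^{p/2-1}\big)\,ds .
$$
We have $\nu>p/2$ and $\nu+\theta/2>1+p/2-p^2>1$. By Lemma~\ref{lem:L1},
$\E\Xi_1<\infty$.

For a long interval, $(s\ell_I)^{1+p}\le s^{-(\theta-p)p/2}(s\ell_I)^{1+\theta}$,
and so
$$
\hat r(s,\ell_I)\lesssim\tau^{\gamma^+}s^{-1-\eta}(s\ell_I)^{1+\theta},\qquad
\eta=\frac{p(\theta-2p)}2>0 .
$$
Since $\ell b(s\ell)\le c/s$, the second and third terms are
$\lesssim\tau^{\gamma^+}\Xi_2$ and $\lesssim\tau^{\gamma^+}\Xi_3$ respectively, where
$$
\Xi_2=\int_1^\infty s^{\theta-1-\eta}S_\theta(s)\,ds,\qquad
\Xi_3=\sum_{\text{splits at times }s\ge1}s^{\theta-\eta}\ell^{1+\theta},
$$
and $\ell$ denotes the length of the interval that is split. By
Lemma~\ref{lem:moments}, $\E\Xi_2<\infty$. A split decreases $S_\theta$ by
$\theta\ell^{1+\theta}/(2+\theta)$ on average. So the expected contribution to
$\Xi_3$ from times in $[t,2t]$ is
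$\lesssim t^{\theta-\eta}\E S_\theta(t)\lesssim t^{-\eta}$, and $\E\Xi_3<\infty$. None
of $\Xi_1,\Xi_2,\Xi_3$ depends on $\tau$, $s_0$ or $\zeta$, and we take $\Xi$ to be a
constant multiple of their sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
Write $X^*_\tau=\sup_a|X_\tau(a)|$. One step changes the discrepancy by at most~1,
so $|D_n-X_n^*|\le|N_n-n|\prec\sqrt n$. As $\gamma>1/2$, it suffices to prove that
$\log X_\tau^*/\log\tau\to\gamma$ almost surely along the integers.

For the upper bound, take $s_0=1$ and $\zeta=\zeta^a$, with $a$ a multiple of
$1/\tau$. Since $\sum_I\zeta_I^a\ell_I=0$, Lemma~\ref{lem:mart}(a) gives
$$
|Z_1|=\Big|\sum_{I\in\cI_1}\zeta_I^a\big(m(1,\ell_I)-\ell_Im(1,1)\big)\Big|
\le4(N_1+1)\hat r(1,1)\lesssim(N_1+1)\tau^{\gamma^+}.
$$
By Lemmas~\ref{lem:Zmin} and~\ref{lem:freedman} and \eqref{eq:ZX}, we get
$|X_\tau(a)|\prec\tau^{\gamma^+}$. Monotonicity of $N_\tau(a)$ extends this to all
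$a$. Finally, $\gamma^+>\gamma$ is arbitrary.

For the lower bound, we choose $\zeta$ at an early time so that all the
contributions to the error have the same sign. Fix a small $\eps>0$, and then
$\gamma^-<\gamma<\gamma^+$ so close to $\gamma$ that
\begin{equation}\label{eq:choice}
\gamma^-+\eps(1-\gamma^-)>\gamma^+ .
\end{equation}
Let $y_0$ be as in Lemma~\ref{lem:rmin}, and let $s_0$ be the power of~2 in
$(\tau^\eps/2,\tau^\eps]$.

By Lemma~\ref{lem:L1}, $\Delta_s/s\to0$ almost surely along the powers of~2. Since
$G_s$ is monotone and $F$ is continuous, it follows that $G_{s_0}(y/s_0)\to F(y)$
for every $y$. Also $F(2y_0)>F(y_0)$. So there is a constant $\beta\in(0,1)$ such
that, almost surely for large $\tau$, at least $4\beta s_0$ intervals of
$\cI_{s_0}$ have length in $(y_0/s_0,2y_0/s_0]$. Put $s_1=(1+\beta)s_0$. For large
$\tau$, at most $2\beta s_0$ splits occur between $s_0$ and $s_1$. So at least
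$2\beta s_0$ of these intervals also belong to $\cI_{s_1}$. By \eqref{eq:m} and
Lemmas~\ref{lem:F}(b) and~\ref{lem:rmin}(b), the length $\ell$ of each of them
satisfies
$$
m(s_0,\ell)-m(s_1,\ell)=\int_{s_0}^{s_1}\frac{B(s\ell)}s\,r(s,\ell)\,ds
\ge c_1(\tau/s_0)^{\gamma^-},
$$
for a constant $c_1>0$. Consequently, for at least one $s\in\{s_0,s_1\}$,
\begin{equation}\label{eq:signal}
A_s:=\sum_{I\in\cI_s}|m(s,\ell_I)-\tau\ell_I|\ge c_1\beta\,s_0\,(\tau/s_0)^{\gamma^-}.
\end{equation}

For each of the two values of $s$, let $\zeta$ be equal on $I\in\cI_s$ to the sign of
$m(s,\ell_I)-\tau\ell_I$. No interval is mixed from time $s$ onwards. Let $n_I$ be
the number of pieces of $I$ at time $\tau$. Then
$$
\sum_{I\in\cI_s}\zeta_I(n_I-\tau\ell_I)=A_s+Z_\tau-Z_s .
$$
Lemmas~\ref{lem:Zmin} and~\ref{lem:freedman} give $|Z_\tau-Z_s|\prec\tau^{\gamma^+}$
for both values of $s$. On the other hand, $|n_I-\ell_IN_\tau|\le2X_\tau^*+1$. Hence
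$$
A_s\le(N_s+1)(2X_\tau^*+1)+|N_\tau-\tau|+|Z_\tau-Z_s| .
$$
By \eqref{eq:choice}, the last two terms are negligible compared with the right side
of \eqref{eq:signal}. Also $N_s+1\le3s_0$ for large $\tau$. We conclude that, almost
surely for large $\tau$, $X_\tau^*$ is at least a constant multiple of
$\tau^{(1-\eps)\gamma^-}$. This exponent can be made arbitrarily close to $\gamma$.
\end{proof}

\section{Bounds for $r(s,\ell)$}\label{sec:r}

It remains to prove the deterministic lemmas. Applying $\cD$ to \eqref{eq:m}, we
find that $r$ satisfies the closed equation
\begin{equation}\label{eq:r}
-\partial_sr=\cD\big(\ell b(s\ell)r\big)=Jr-\ell b(s\ell)\,r,\qquad
Jr(s,\ell)=\frac2\ell\int_0^\ell zb(sz)\,r(s,z)\,dz,
\end{equation}
with $r(\tau,\cdot)=\cD f$. Writing
$\Lambda(s,u)=\int_s^u\ell b(w\ell)\,dw$, we can put this in the form
\begin{equation}\label{eq:duhamel}
r(s,\ell)=e^{-\Lambda(s,\tau)}\cD f(\ell)+\int_s^\tau e^{-\Lambda(s,u)}Jr(u,\ell)\,du .
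\end{equation}
The operator $J$ is positive, and is bounded on bounded ranges of $\ell$. So
iteration of \eqref{eq:duhamel} converges to $r$, and we have two consequences.
First, if $f=1$, then $\cD f=1$ and $r>0$. Second, suppose that a function $r^*\ge0$
satisfies
\begin{equation}\label{eq:super}
-\partial_sr^*\ge\cD\big(\ell b(s\ell)r^*\big),\qquad r^*(\tau,\cdot)\ge|\cD f| .
\end{equation}
Then $r^*$ dominates the absolute value of each iterate, and so $|r|\le r^*$.

\begin{proof}[Proof of Lemma~\ref{lem:rmax}]
As $b$ is increasing, $J1\le\ell b(s\ell)$. So the constant $r^*=\sup|\cD f|$
satisfies \eqref{eq:super}. It is at most $3\sup|f|$, and it equals~1 when $f=1$.

Now let $f=1$. By \eqref{eq:duhamel}, $r$ is continuous, and hence continuously
differentiable in $\ell$. Set $\rho=\ell\,\partial_\ell r$. Differentiating
\eqref{eq:r} gives
$$
-\partial_s\rho+\ell b(s\ell)\rho=\ell\big(b(s\ell)-s\ell b'(s\ell)\big)r-Jr,
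\qquad\rho(\tau,\cdot)=0 .
$$
By Lemma~\ref{lem:F}(a), the right side is $\lesssim\ell b(s\ell)$ in absolute value.
Therefore $|\rho(s,\ell)|\lesssim\int_s^\tau e^{-\Lambda(s,u)}\ell b(u\ell)\,du\le1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rmin}]
For (a), write $y=s\ell$ and $q=1+p$, and set
$$
r^*(s,\ell)=k\Big(\frac\tau s\Big)^{\gamma^+}\frac{Ky^q+y}{B(y)},
$$
where $K$ is a large constant. Since $B(y)\le ky$, we have $r^*(\tau,\cdot)\ge1$.
Since $1/b(y)\lesssim1+y$, we have $r^*\lesssim(\tau/s)^{\gamma^+}(1+y)^q$. So it
suffices to verify the differential inequality in \eqref{eq:super}.

We use the identities
$$
\frac{yB'}B=1-v,\qquad\cD y=0,\qquad\cD y^q=-\frac p{p+2}\,y^q,\qquad
\frac{cp}{p+2}=p+\frac{p^2}2=q-\gamma .
$$
They show that $-\partial_sr^*-\cD(\ell b(s\ell)r^*)$ is a positive multiple of
$$
Ky^p\Big[\gamma^+-\gamma+(1-v)-(q-\gamma)\Big(1-\frac Bc\Big)\Big]+\big[\gamma^+-v\big].
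$$
By Lemma~\ref{lem:F}(b), $1-v>1-B/c>0$. Also $q-\gamma<1$. So the first bracket is at
least $\gamma^+-\gamma$. The second bracket is at least $-1$, and it is positive for
small $y$, because $v<B/c\to0$ as $y\to0$. Hence the whole expression is
non-negative if $K$ is large enough.

For (b), fix $c'<c$ close to $c$, and choose $y_0$ with $B(y_0)\ge c'$. We have
$\Lambda(s,u)\le c\log(u/s)$, and $zb(uz)\ge c'/u$ whenever $uz\ge y_0$. So, with
$t=\log(\tau/s)$, \eqref{eq:duhamel} gives
$$
r(s,\ell)\ge e^{-ct}+2c'\int_0^te^{-cw}\,
\E\Big[r(se^w,\ell e^{-\xi})\,\one_{s\ell e^{w-\xi}\ge y_0}\Big]\,dw,
$$
where $\xi$ is exponential with mean~1. Let $Y$ be the process that starts at~0,
increases at unit speed, and at rate $2c'$ jumps down by an independent copy of
$\xi$. Iterating the last inequality, we obtain, for $s\ell\ge y_0$,
$$
r(s,\ell)\ge e^{(2c'-c)t}\,\P(Y_w\ge0\text{ for all }w\le t).
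$$

We estimate this probability by the usual exponential change of measure. We have
$\E e^{qY_t}=e^{\kappa t}$, where $\kappa=q-2c'+2c'/(1+q)$. Under the measure
$\widetilde\P$ with density $e^{qY_t-\kappa t}$ up to each time $t$, the jumps occur
at rate $2c'/(1+q)$ and have mean $1/(1+q)$. As $(1+q)^2=2c$, the mean speed of $Y$
is then $\mu=1-c'/c>0$. By the strong law of large numbers, and because $Y$ may
initially run for a long time without jumping, $\widetilde\P(\inf_wY_w\ge0)>0$. Also
$\widetilde\P(Y_t\le2\mu t)\to1$. Hence, for large $t$,
$$
e^{(\kappa-2q\mu)t}\lesssim\P(Y_w\ge0\text{ for all }w\le t),
$$
and the same holds trivially for bounded $t$. The resulting exponent for $r$ is
$$
2c'-c+\kappa-2q\mu=q-c+\frac{2c'}{1+q}-2q\mu .
$$
As $c'\to c$, this tends to $q-c+2c/(1+q)=\gamma$. So it exceeds $\gamma^-$ for a
suitable $c'$.
\end{proof}

\section{Proof of Lemma~\ref{lem:F}}\label{sec:F}

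By \eqref{eq:F2}, $F$ is smooth and strictly increasing, and so $F<1$ everywhere.

For max-$k$, the function $b=kF^{k-1}$ increases to $k\ge2$. So \eqref{eq:F2} gives
$F'(y)\lesssim e^{-y}$, and the bounds on $1-F$ and on $|b'|$ follow. Since $F'(y)/y$
is decreasing, $yF'(y)\le2F(y)$, and therefore $yb'\le2(k-1)b$.

For min-$k$, we have $b=k(1-F)^{k-1}$, and so $v=yF'/(\alpha(1-F))>0$. Put $w=B/c$,
and let a dot denote differentiation with respect to $\log y$. From \eqref{eq:F2},
$$
\dot w=w(1-v),\qquad \dot v=v\big(c(1-w)-\alpha(1-v)\big).
$$
The orbit $(w,v)$ is positive, is defined for all real values of $\log y$, and tends
to $(0,0)$ as $y\to0$. We claim that it never leaves the open unit square. It cannot
reach the corner $(1,1)$, which is an equilibrium.

Suppose that it reaches the side $v=1$, with $w<1$. Then it enters the region
$\{v>1,\,w<1\}$, and stays there, with $\dot v\ge\alpha v(v-1)$. So $v$ blows up at a
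finite value of $y$, which is impossible.

Suppose that it reaches the side $w=1$, with $v<1$. Then it enters the region
$\{w>1,\,v<1\}$, and stays there, with $w$ increasing and $\dot v\le-c(w-1)v$. So
$\int v\,d\log y$ converges at infinity. But
$-\log(1-F(y))=\alpha\int_0^yv(z)\,dz/z$, and this contradicts $F(\infty)=1$. The
claim follows.

Inside the square, $w$ increases to a limit $w_\infty\in(0,1]$. Hence
$\int(1-v)\,d\log y$ converges at infinity. As $\dot v$ is bounded, $v\to1$. Then
$\dot v\to c(1-w_\infty)$, which forces $w_\infty=1$. Thus $B$ increases from $0$
to~$c$. Finally,
$$
\frac{d}{d\log y}\log\frac vw=(1-w)+(c-1)(v-w).
$$
If $v/w\ge1$ at some point, then $v/w$ increases strictly from that point on,
contrary to $v/w\to1$. So $v<w$ everywhere, and $|b'|=vB/y^2\le c/y^2$. This proves
Lemma~\ref{lem:F}, and with it Theorems~\ref{thm:max}, \ref{thm:min}
and~\ref{thm:long}. \qed

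\section{Other splitting rules}

Maillard and Paquette allow a general distribution function $\Psi$, which covers
rules such as keeping the candidate whose interval has the median length. We make
some comments on these rules; they are not proved here.

Lemma~\ref{lem:mart} and equation~\eqref{eq:r} do not depend on the form of the rule.
The bound $|r|\le3\sup|f|$ uses only that $b$ is increasing, so we expect a Brownian
bridge limit for every smooth convex $\Psi$. For other rules, the discrepancy
exponent should be the larger of $1/2$ and the growth exponent of \eqref{eq:r}. The
latter may be determined by the long intervals, as it is for min-$k$, or by an
eigenvalue arising from intervals of typical length. For min-$k$, it is the
inequality $v<B/c$ that rules out the second possibility.

Two finer questions remain for the processes that we have studied. We have not shown
that $\sigma_k<1$, although we expect this. For min-$k$, the random walk in the proof
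of Lemma~\ref{lem:rmin}(b) suggests that the factor $n^{o(1)}$ in
Theorem~\ref{thm:min} is of order $(\log n)^{-3/2}$.

\end{document}
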